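\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\overlap}{\mathrm{overlap}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{A Short Proof of the Alignment Thresholds\\ for Partially Correlated Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Song and Yang determined, up to constant factors, how large a hidden pair of correlated induced subgraphs must be before its vertex correspondence can be recovered, in both the \ER{} and the Gaussian Wigner model. We give a short, self-contained proof of their three main theorems. All the possibility results come from one error bound for the maximum likelihood estimator. To prove it, we order the vertex pairs and split the likelihood ratio of a wrong matching into ascents and descents. Apart from a few fixed pairs, each of the two products has mean one, and the Cauchy--Schwarz inequality combines them. This replaces the decomposition into paths and cycles and all computations of their generating functions. The impossibility results follow from data processing and a count of isolated vertices.
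\end{abstract}

\noindent\textbf{Keywords:} graph alignment, partial correlation, recovery thresholds, maximum likelihood, R\'enyi divergence

\section{Introduction}

Graph alignment asks for the vertex correspondence between two networks that describe the same objects under different labels. It arises in the de-anonymization of social networks~\cite{NS09} and in the comparison of protein interaction networks~\cite{SXB08}. Often only some of the vertices have a counterpart, and these vertices must be found as well. Huang, Song and Yang~\cite{HSY25} modeled this situation as follows.

Let $G_1,G_2$ be weighted graphs on $n$ vertices each, with weights $A_e$ and $B_e$ on their vertex pairs. Let $\calS_{n,m}$ be the set of injections $\pi:S\to V(G_2)$ with $S\subseteq V(G_1)$ and $|S|=m$. For a pair $e=uv$ in $S$, write $\pi(e)=\pi(u)\pi(v)$.

\begin{definition}[Partially correlated graphs]
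Let $P$ be a bivariate law whose marginals both equal $\mu$, and let $\pi^*\in\calS_{n,m}$ have domain $S^*$. For each $e\in\binom{S^*}{2}$, the pair $(A_e,B_{\pi^*(e)})$ has law $P$. Every other weight has law $\mu$. These pairs and the remaining weights are mutually independent.
\begin{itemize}
\item In the \emph{\ER{} model}, $\mu=\mathrm{Bern}(p)$ and $P$ has correlation coefficient $\rho$.
\item In the \emph{Gaussian Wigner model}, $\mu=\mathcal N(0,1)$ and $P$ is bivariate normal with correlation coefficient $\rho$.
\end{itemize}
\end{definition}

An estimator observes $(G_1,G_2)$ and returns a map $\hat\pi$ from some set $\hat S\subseteq V(G_1)$ to $V(G_2)$. Its accuracy is
\[
\overlap(\pi^*,\hat\pi)\triangleq\frac1m\bigl|\{v\in S^*\cap\hat S:\hat\pi(v)=\pi^*(v)\}\bigr|.
\]
\emph{Partial recovery} means an overlap of at least a given constant $\delta\in(0,1)$, and \emph{exact recovery} means overlap one.

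\subsection{Main Results}

We keep the standing assumptions of~\cite{HSY25}: $0<\rho<1$, $\frac1n\le p\le\frac12$, and $m\ge1$ is known. The parameters $m,p,\rho$ may depend on $n$, and $n\to\infty$. Put
\[
\gamma\triangleq\frac{\rho(1-p)}{p},\qquad \phi(x)\triangleq(1+x)\log(1+x)-x.
\]
The following are Theorems 1--3 of~\cite{HSY25}, with the constants that our proof gives. In each, $\hat\pi_{\mathrm{ML}}$ is the maximum likelihood estimator, and its guarantee holds for every $\pi^*\in\calS_{n,m}$. In each converse, $\pi^*$ is uniform on $\calS_{n,m}$, the estimator $\hat\pi$ is arbitrary, and $n$ is sufficiently large in terms of the constants $c,\delta\in(0,1)$.

\begin{theorem}[\ER{} model, partial recovery]\label{thm:partial}
If $m\ge\frac{432}{1-\delta}\cdot\frac{\log n}{p^2\phi(\gamma)}$, then
\[
\P[\overlap(\pi^*,\hat\pi_{\mathrm{ML}})\ge\delta]=1-o(1).
\]
If $m\le\frac{c\delta}{17}\cdot\frac{\log n}{p^2\phi(\gamma)}$, then $\P[\overlap(\pi^*,\hat\pi)<\delta]\ge1-c$.
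\end{theorem}

\begin{theorem}[\ER{} model, exact recovery]\label{thm:exact}
Let $m_{\mathrm{ER}}=\frac{\log n}{p^2\phi(\gamma)}\vee\frac{\log(1/(p^2\gamma))}{p^2\gamma}$. If $m\ge600\,m_{\mathrm{ER}}$, then
\[
\P[\overlap(\pi^*,\hat\pi_{\mathrm{ML}})=1]=1-o(1).
\]
If $m\le\frac{c}{102}\,m_{\mathrm{ER}}$, then $\P[\overlap(\pi^*,\hat\pi)<1]\ge1-c$.
\end{theorem}

\begin{theorem}[Gaussian Wigner model]\label{thm:gauss}
Let $m_{\mathrm G}=\frac{\log n}{\log(1/(1-\rho^2))}\vee1$. If $m\ge288\,m_{\mathrm G}$, then
\[
\P[\overlap(\pi^*,\hat\pi_{\mathrm{ML}})=1]=1-o(1).
\]
If $m\le\frac{c\delta}{17}\,m_{\mathrm G}$, then $\P[\overlap(\pi^*,\hat\pi)<\delta]\ge1-c$.
\end{theorem}

\subsection{Interpretation of the Proof}

The main difficulty is that the edge scores of a wrong matching are dependent. In~\cite{HSY25}, the dependence is described by a digraph whose components are paths and cycles. The generating function of each component is then computed, by a transfer matrix in the \ER{} model and by determinants for each of two Gaussian scores. Each of the three scores needs its own tail estimates.

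We score an edge pair by its likelihood ratio instead. This score integrates to one in either argument, whatever the value of the other. A product of such scores can therefore be integrated one factor at a time, as long as each factor contains a fresh variable. Splitting the factors into ascents and descents gives two products of this kind (Lemma~\ref{lem:split}). The resulting error bound (Proposition~\ref{prop:general}) depends on the model only through two moments of a single edge pair. We use no result on graph alignment and no tail bound beyond the inequalities of Markov and Chebyshev.

\subsection{Related Work}

\paragraph{Alignment thresholds.}
The fully correlated case $m=n$ was studied in~\cite{PG11,CK16,HM23}, and sharp thresholds were found in~\cite{WXY22,DD23}. A different model of partial overlap appears in~\cite{KYG15}, and the alignment of a subgraph to a larger graph in~\cite{SCW26}. We know of no proof of Theorems~\ref{thm:partial}--\ref{thm:gauss} other than that of~\cite{HSY25} and its conference version. We retain its division of the error event into weak signal and strong noise, which comes from~\cite{WXY22}. Comparing a likelihood ratio with a threshold is a classical device of channel coding~\cite{Sha57}.

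\paragraph{Dependence under a wrong matching.}
Generating functions along cycles are the usual tool~\cite{CK16,CMK18,WXY22,HM23}, and decompositions into cycles, or cycles and chains, remain in use~\cite{HTY26,Vas26}. Another established approach breaks a dependent sum into a few groups of independent terms; see~\cite{Jan04} in general and~\cite{KYG15,SGE18} for related arguments in graph matching. Lemma~\ref{lem:split} is close to this approach. As an inequality, it is a special case of Finner's generalization of H\"older's inequality~\cite{Fin92}. Our direct proof uses the folklore fact that a loopless digraph is a union of two acyclic ones. Our contribution is to apply the inequality to the likelihood ratio, for which nothing is left to compute, and to derive all three thresholds from one bound.

\paragraph{Converse arguments.}
Both of our converses use known ideas. For partial recovery we follow the Fano argument of~\cite{HSY25}, in a form that needs no packing (compare~\cite{DW13}). For exact recovery, \cite{HSY25} invokes the sharp converse of~\cite{WXY22}. The isolated-vertex argument of Cullina and Kiyavash~\cite{CK16} suffices here, and we give it in full.

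\subsection{Notations}

Logarithms are natural, $a\vee b=\max\{a,b\}$, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence. For $s\in(0,1)$, let
\[
Q\triangleq\mu\otimes\mu,\qquad
\ell\triangleq\frac{\mathrm dP}{\mathrm dQ},\qquad
\chi\triangleq\E_P[\ell]=\E_Q[\ell^2]\ge1,\qquad
R_s\triangleq-\frac1s\log\E_Q[\ell^{1-s}].
\]
Thus $R_s$ is the R\'enyi divergence of order $1-s$. In both models $\ell>0$. We write $J\triangleq p^2\phi(\gamma)$ in the \ER{} model and $J\triangleq\log\frac1{1-\rho^2}$ in the Gaussian Wigner model.

\section{Ascents and descents}

Since $P$ and $Q$ have the same marginals,
\begin{equation}\label{eq:one}
\int\ell(x,y)\,\mu(\mathrm dy)=1\ \text{ for all }x,\qquad
\int\ell(x,y)\,\mu(\mathrm dx)=1\ \text{ for all }y.
\end{equation}
These identities are enough to control the dependence created by a wrong matching.

\begin{lemma}\label{lem:split}
Let $(X_i,Y_i)_{i\in I}$ be finitely many independent pairs, each with law $P$ or $Q$. Let $\calE\subseteq I$ and let $\sigma:\calE\to I$ be injective. If $r$ is the number of fixed points of $\sigma$ whose pair has law $P$, then
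\[
\E\Bigl[\prod_{i\in\calE}\ell(X_i,Y_{\sigma(i)})^{1/2}\Bigr]\le\chi^{r/2}.
\]
\end{lemma}

\begin{proof}
Order $I$ arbitrarily and put
\[
U=\prod_{i:\,\sigma(i)\ge i}\ell(X_i,Y_{\sigma(i)}),\qquad
W=\prod_{i:\,\sigma(i)<i}\ell(X_i,Y_{\sigma(i)}).
\]
In $W$, take the factor with the largest $i$. Every variable in $W$ other than $X_i$ has index less than $i$, so by~\eqref{eq:one} integrating over $X_i$ removes this factor. Repeating gives $\E[W]=1$.

In $U$, take the factor with the largest $\sigma(i)$. By injectivity, the other factors involve only indices less than $\sigma(i)$. If $\sigma(i)>i$, integrating over $Y_{\sigma(i)}$ removes the factor. If $\sigma(i)=i$, the factor is independent of the others, and its mean is $\chi$ under $P$ and $1$ under $Q$. Repeating gives $\E[U]=\chi^r$.

By Cauchy--Schwarz, $\E\sqrt{UW}\le\sqrt{\E[U]\,\E[W]}=\chi^{r/2}$.
\end{proof}

We also need some elementary estimates for a single edge pair, which are proved in Appendix~\ref{app:lemma}.

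\begin{lemma}\label{lem:moments}
In the \ER{} model, $J\le p^2\gamma^2\le1$, and with $s=1/(2+\log(1+\gamma))$,
\[
\chi\le2,\qquad R_s\ge J/6,\qquad D(P\|Q)\le17J.
\]
In the Gaussian Wigner model,
\[
\log\chi=J,\qquad R_{1/2}\ge J/4,\qquad D(P\|Q)\le J.
\]
\end{lemma}

\section{Recovery by maximizing the likelihood}

For $\pi\in\calS_{n,m}$ with domain $S$, the likelihood ratio of the hypothesis $\pi^*=\pi$ against two independent graphs is
\[
L_\pi\triangleq\prod_{e\in\binom S2}\ell(A_e,B_{\pi(e)}).
\]
Let $\hat\pi_{\mathrm{ML}}$ be any maximizer of $L_\pi$ over $\calS_{n,m}$. One bound covers both models and both recovery criteria.

\begin{proposition}[General error bound]\label{prop:general}
Suppose that $m\ge2$, $s\in(0,1)$ and
\begin{equation}\label{eq:condition}
mR_s\ge8\log(n^8\chi).
\end{equation}
Put $\theta=\exp(-smR_s/8)$. Then for every $\pi^*\in\calS_{n,m}$ and $\delta\in(0,1)$,
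\begin{align}
\P[\hat\pi_{\mathrm{ML}}\ne\pi^*]&\le\eu^{m\theta}-1+\frac1{n-1},\label{eq:exact}\\
\P[\overlap(\pi^*,\hat\pi_{\mathrm{ML}})<\delta]&\le2^m\theta^{(1-\delta)m}+\frac1{n-1}.\label{eq:partial}
\end{align}
\end{proposition}

\begin{proof}
Identify $V(G_1)$ with $V(G_2)$ through a bijection that extends $\pi^*$. The pairs $(A_e,B_e)$ are then independent, with law $P$ if $e\subseteq S^*$ and law $Q$ otherwise. For $F\subseteq S^*$, put $L_F=\prod_{e\in\binom F2}\ell(A_e,B_e)$.

Fix $1\le k\le m$ and let $t=n^8\chi$. Consider $\pi\in\calS_{n,m}$, with domain $S$, that makes exactly $k$ errors. That is, $F=\{v\in S\cap S^*:\pi(v)=v\}$ has $m-k$ elements. If $L_\pi\ge L_{\pi^*}$, then
\[
L_{\pi^*}/L_F<t^k\qquad\text{or}\qquad L_\pi/L_F\ge t^k.
\]

\medskip\noindent\textbf{Weak signal.}
The first event depends on $\pi$ only through $F$, for which there are $\binom mk$ choices. The ratio $L_{\pi^*}/L_F$ is a product of
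\[
N=\binom m2-\binom{m-k}2=\frac{k(2m-k-1)}2\ge\frac{km}4
\]
independent copies of $\ell$ under $P$. Since $\E_P[\ell^{-s}]=\exp(-sR_s)$, Markov's inequality and~\eqref{eq:condition} give
\[
\P[L_{\pi^*}/L_F<t^k]\le t^{sk}\exp(-sR_sN)\le\theta^k.
\]

\medskip\noindent\textbf{Strong noise.}
Apply Lemma~\ref{lem:split} to the map $e\mapsto\pi(e)$ on $\binom S2\setminus\binom F2$. If a pair in this set lies in $S^*$ and is fixed, then $\pi$ swaps its endpoints, since otherwise both would lie in $F$. Such pairs are disjoint subsets of $S\setminus F$, so $r\le k/2$. By Markov's inequality,
\[
\P[L_\pi/L_F\ge t^k]\le t^{-k/2}\chi^{k/4}\le n^{-4k}.
\]
There are at most $n^{3k}$ choices of $\pi$, because it is determined by the $k$ vertices of $S^*\setminus F$ and its $k$ wrong assignments.

\medskip
A union bound now gives
\[
\P[\hat\pi_{\mathrm{ML}}\text{ makes exactly $k$ errors}]\le\binom mk\theta^k+n^{-k}.
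\]
Summing over $k\ge1$ proves~\eqref{eq:exact}, and summing over $k>(1-\delta)m$ proves~\eqref{eq:partial}.
\end{proof}

The possibility results follow by substituting Lemma~\ref{lem:moments} into this bound. The arithmetic for the next three propositions is in Appendix~\ref{app:prop}.

\subsection{\ER{} model}

The condition $mJ\ge432\log n$ gives~\eqref{eq:condition}. Partial recovery then needs $\theta$ to be a small constant, whereas exact recovery needs $m\theta\to0$. The latter requirement produces the second term of $m_{\mathrm{ER}}$.

\begin{proposition}[Partial recovery]\label{prop:ER-partial}
If $mJ\ge\frac{432}{1-\delta}\log n$, then $\P[\overlap(\pi^*,\hat\pi_{\mathrm{ML}})<\delta]\le\frac2{n-1}$.
\end{proposition}

\begin{proposition}[Exact recovery]\label{prop:ER-exact}
If $m\ge600\,m_{\mathrm{ER}}$ and $n$ is large, then $\P[\hat\pi_{\mathrm{ML}}\ne\pi^*]\le\frac1{m-1}+\frac1{n-1}$.
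\end{proposition}

Since $J\le1$, the hypothesis of Proposition~\ref{prop:ER-exact} forces $m\ge600\log n$, so its bound is $o(1)$. This gives the first halves of Theorems~\ref{thm:partial} and~\ref{thm:exact}.

\subsection{Gaussian Wigner model}

Here $s=\frac12$ works for every $\rho$, and we obtain the first half of Theorem~\ref{thm:gauss}.

\begin{proposition}[Exact recovery]\label{prop:gauss}
If $m\ge288\,m_{\mathrm G}$, then $\P[\hat\pi_{\mathrm{ML}}\ne\pi^*]\le\frac2{n-1}$.
\end{proposition}

\begin{remark}
The estimator $\hat\pi_{\mathrm{ML}}$ uses the model parameters, as the theorems allow. The proof in~\cite{HSY25} analyzes the scores $xy$ and $-\frac12(x-y)^2$, and in the \ER{} model its estimator needs only $m$. We do not reprove the guarantees for those particular scores.
\end{remark}

\section{Impossibility results}

In this section $\pi^*$ is uniform on $\calS_{n,m}$, the estimator $\hat\pi$ is arbitrary, and $c,\delta\in(0,1)$ are constants.

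\begin{proposition}[Lower bound for partial recovery]\label{prop:lb-partial}
In either model, if $mJ\le\frac{c\delta}{17}\log n$ and $n$ is large, then $\P[\overlap(\pi^*,\hat\pi)\ge\delta]\le c$.
\end{proposition}

\begin{proof}
Let $\P$ be the law of $(\pi^*,G_1,G_2)$. Let $\Q$ be the law with the same three marginals under which they are independent. By Lemma~\ref{lem:moments},
\[
D(\P\|\Q)=\binom m2D(P\|Q)\le\frac{c\delta}2\,m\log n.
\]
Let $a$ and $q$ be the probabilities of $\{\overlap(\pi^*,\hat\pi)\ge\delta\}$ under $\P$ and $\Q$, and put $k=\lceil\delta m\rceil$. Under $\Q$, given $\hat\pi$ and $S^*$, the map $\pi^*$ is a uniform injection on $S^*$. A union bound over the $k$-subsets of $S^*$ on which it could agree with $\hat\pi$ gives
\[
q\le\frac{\binom mk}{n(n-1)\cdots(n-k+1)}\le\Bigl(\frac{\eu m}k\Bigr)^k\Bigl(\frac\eu n\Bigr)^k\le\Bigl(\frac{\eu^2}{\delta n}\Bigr)^{\delta m}
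\]
for $n>\eu^2/\delta$. Here we used that the denominator is at least $(n!)^{k/n}\ge(n/\eu)^k$. By the data processing inequality,
\[
D(\P\|\Q)\ge a\log\frac aq+(1-a)\log\frac{1-a}{1-q}\ge a\log\frac1q-\log2.
\]
Hence
\[
a\le\frac{\frac c2\log n+\frac1\delta\log2}{\log(\delta n/\eu^2)}=\frac c2+o(1).\qedhere
\]
\end{proof}

This is the converse in Theorem~\ref{thm:partial}. It also gives the converse in Theorem~\ref{thm:gauss}, because $1\le m\le\frac{c\delta}{17}m_{\mathrm G}$ forces $m_{\mathrm G}>1$, and then $m_{\mathrm G}=(\log n)/J$. The next proposition completes Theorem~\ref{thm:exact}.

\begin{proposition}[\ER{} model, lower bound for exact recovery]
If $m\le\frac c{102}\,m_{\mathrm{ER}}$ and $n$ is large, then $\P[\overlap(\pi^*,\hat\pi)=1]\le c$.
\end{proposition}

\begin{proof}
Write $c'=c/102$ and $w=p^2\gamma$. If $mJ\le3c'\log n$, apply Proposition~\ref{prop:lb-partial} with $\delta=\frac12$. So suppose that $mJ>3c'\log n$. Then $m\to\infty$, since $J\le1$, and the hypothesis must hold with the second term of $m_{\mathrm{ER}}$:
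\[
mw\le c'\log(1/w).
\]
We must have $\gamma>1$, since otherwise $J\le\gamma w$ and $p\ge1/n$ would give
\[
mJ\le c'\gamma\Bigl(2\log\frac1p+\log\frac1\gamma\Bigr)\le c'(2\log n+1)\le3c'\log n.
\]
Thus $p_{11}\triangleq P(1,1)=p^2(1+\gamma)\le2w$. Also $mw\le1/m$ if $w\le m^{-2}$, and $mw\le2c'\log m$ otherwise. Therefore $mp_{11}\le\frac12\log m$ for large $n$.

For $\pi\in\calS_{n,m}$, let $H_\pi$ be the graph on the domain of $\pi$ whose edges are the pairs $e$ with $A_eB_{\pi(e)}=1$. Let $Z_\pi$ be its number of isolated vertices. The edges of $H_{\pi^*}$ appear independently with probability $p_{11}$, so $Z=Z_{\pi^*}$ satisfies
\[
\E[Z]=m(1-p_{11})^{m-1}\ge(1-o(1))\sqrt m,\qquad
\E[Z(Z-1)]=m(m-1)(1-p_{11})^{2m-3}\le\frac{\E[Z]^2}{1-p_{11}}.
\]
By Chebyshev's inequality, $Z\ge m^{1/3}$ with probability $1-o(1)$.

On $\{0,1\}^2$ we can write $\log\ell(x,y)=\lambda_0+\lambda_1(x+y)+\lambda_2xy$, where $\lambda_2>0$ because $\rho>0$. Among maps with a given domain and range, $L_\pi$ is therefore an increasing function of the number of edges of $H_\pi$. Permuting the images of the isolated vertices of $H_\pi$ destroys none of these edges. It produces $Z_\pi!$ maps with the same domain, each with likelihood at least $L_\pi$. So the posterior probability of $\pi$ given $(G_1,G_2,S^*)$ is at most $1/Z_\pi!$.

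Exact recovery requires $\pi^*$ to equal the restriction of $\hat\pi$ to $S^*$, which is a single map once $(G_1,G_2,S^*)$ is given. Consequently,
\[
\P[\overlap(\pi^*,\hat\pi)=1]\le\P[Z<m^{1/3}]+m^{-1/3}=o(1).\qedhere
\]
\end{proof}

\section{Discussion and future directions}

The proof of Proposition~\ref{prop:general} uses only~\eqref{eq:one}, $\ell>0$ and $\chi<\infty$. It therefore applies to any edge law with these properties, discrete or continuous. Two questions are not addressed by this argument.
\begin{itemize}
\item \emph{Sharp constants.} We have not optimized the constants, and the Cauchy--Schwarz step discards the cycle structure used for sharp results when $m=n$. It would be interesting to know when this loss matters for $m\ll n$.
\item \emph{Unknown size.} Since $L_\pi$ is defined for domains of every size, a penalized likelihood is a natural candidate when $m$ is unknown.
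\end{itemize}

\appendix

\section{Proof of Propositions}\label{app:prop}

In the \ER{} model we take $s=1/(2+\log(1+\gamma))$. The hypotheses of Propositions~\ref{prop:ER-partial} and~\ref{prop:ER-exact} both imply $mJ\ge432\log n$, and hence $n\ge m\ge432\log n$. By Lemma~\ref{lem:moments}, $mR_s\ge72\log n\ge8\log(n^8\chi)$. So~\eqref{eq:condition} holds, and
\begin{equation}\label{eq:theta}
\log(1/\theta)\ge smJ/48.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:ER-partial}}

Since $1+\gamma\le1/p\le n$, we have $1/s\le2+\log n\le2\log n$. By~\eqref{eq:theta}, $(1-\delta)\log(1/\theta)\ge432/96>2$. The first term in~\eqref{eq:partial} is thus at most $\eu^{-m}\le1/n$. \qed

\subsection{Proof of Proposition~\ref{prop:ER-exact}}

By~\eqref{eq:exact} and $\eu^{1/m}-1\le\frac1{m-1}$, it suffices to show that $\log(1/\theta)\ge2\log m$. Put $u=\log(1+\gamma)$ and $w=p^2\gamma$.

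If $u\le4$, then $s\ge\frac16$, and~\eqref{eq:theta} gives $\log(1/\theta)\ge\frac{600}{288}\log n\ge2\log m$.

If $u>4$, then $s\phi(\gamma)\ge\gamma\frac{u-1}{u+2}\ge\frac\gamma2$, so $\log(1/\theta)\ge mw/96$. It remains to check that $mw\ge300\log m$. For $w\le m^{-1/2}$ this follows from the hypothesis $mw\ge600\log(1/w)$. For $w>m^{-1/2}$ it follows from $mw>\sqrt m$, as $m$ is large. \qed

\subsection{Proof of Proposition~\ref{prop:gauss}}

Take $s=\frac12$. By Lemma~\ref{lem:moments},
\[
mR_{1/2}\ge mJ/4\ge72(\log n\vee J)\ge8\log(n^8\chi).
\]
So~\eqref{eq:condition} holds and $\theta\le n^{-72/16}$. Then $m\theta\le1/n$, and~\eqref{eq:exact} gives the claim. \qed

\section{Proof of Lemma~\ref{lem:moments}}\label{app:lemma}

\paragraph{\ER{} model.}
Under $Q$, the variable $\ell-1$ takes the values
\[
\gamma,\quad-\rho,\quad\frac{\rho p}{1-p}
\qquad\text{with probabilities}\qquad
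p^2,\quad2p(1-p),\quad(1-p)^2.
\]
Hence $\chi=1+\E_Q[(\ell-1)^2]=1+\rho^2\le2$. We use that $\phi(0)=\phi'(0)=0$, $\phi''(x)=\frac1{1+x}$, and $\phi(x)\le x^2$ for $x>-1$. The last of these gives $J\le p^2\gamma^2\le1$.

To bound $R_s$, let $g(x)=1+(1-s)x-(1+x)^{1-s}$. Then $g(0)=g'(0)=0$ and
\[
g''(x)=s(1-s)(1+x)^{-s}\phi''(x)>0,
\]
so $g\ge0$ on $(-1,\infty)$. On $[0,\gamma]$, our choice of $s$ gives $(1-s)(1+x)^{-s}\ge\frac1{2\eu}\ge\frac16$. Integrating twice yields $g(\gamma)\ge s\phi(\gamma)/6$. Therefore
\[
sR_s\ge1-\E_Q[\ell^{1-s}]=\E_Q[g(\ell-1)]\ge p^2g(\gamma)\ge sJ/6.
\]

To bound the divergence, apply $\phi(x)\le x^2$ to the last two values of $\ell-1$:
\[
D(P\|Q)=\E_Q[\phi(\ell-1)]\le J+2p(1-p)\rho^2+p^2\rho^2\le J+2p\rho^2.
\]
Since $1+\gamma\le1/p$, we have $\phi''\ge p$ on $[0,\gamma]$. Thus $J\ge p^3\gamma^2/2\ge p\rho^2/8$, and $D(P\|Q)\le17J$.

\paragraph{Gaussian Wigner model.}
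Let $\Sigma$ be the covariance matrix of $P$. For $0\le\alpha\le2$, a two-dimensional Gaussian integral gives
\[
\E_Q[\ell^\alpha]=\frac{(\det\Sigma)^{(1-\alpha)/2}}{\det(\alpha I_2+(1-\alpha)\Sigma)^{1/2}}
=\frac{(1-\rho^2)^{(1-\alpha)/2}}{(1-(1-\alpha)^2\rho^2)^{1/2}}.
\]
Taking $\alpha=2$ gives $\log\chi=J$. Taking $\alpha=\frac12$ and using $1-\rho^2/4\ge(1-\rho^2)^{1/4}$ gives $\E_Q[\ell^{1/2}]\le(1-\rho^2)^{1/8}$, that is, $R_{1/2}\ge J/4$. Finally, $D(P\|Q)=\E_P[\log\ell]\le\log\chi=J$ by Jensen's inequality. \qed

\begin{thebibliography}{WXY22}

\bibitem[CK16]{CK16}
D.~Cullina and N.~Kiyavash.
Improved achievability and converse bounds for Erd\H{o}s--R\'enyi graph matching.
In \emph{ACM SIGMETRICS}, 2016. arXiv:1602.01042.

\bibitem[CMK18]{CMK18}
D.~Cullina, P.~Mittal, and N.~Kiyavash.
Fundamental limits of database alignment.
In \emph{IEEE ISIT}, 2018. arXiv:1805.03829.

\bibitem[DD23]{DD23}
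J.~Ding and H.~Du.
Matching recovery threshold for correlated random graphs.
\emph{Annals of Statistics}, 51(4), 2023.

\bibitem[DW13]{DW13}
J.~C. Duchi and M.~J. Wainwright.
Distance-based and continuum Fano inequalities with applications to statistical estimation.
arXiv:1311.2669, 2013.

\bibitem[Fin92]{Fin92}
H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Annals of Probability}, 20(4):1893--1901, 1992.

\bibitem[HM23]{HM23}
G.~Hall and L.~Massouli\'e.
Partial recovery in the graph alignment problem.
\emph{Operations Research}, 71(1), 2023. arXiv:2007.00533.

\bibitem[HSY25]{HSY25}
D.~Huang, X.~Song, and P.~Yang.
Information-theoretic thresholds for the alignments of partially correlated graphs.
\emph{IEEE Transactions on Information Theory}, 71(12):9674--9697, 2025. Conference version in \emph{COLT}, 2024.

\bibitem[HTY26]{HTY26}
D.~Huang, C.~Tian, and P.~Yang.
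Attributed network alignment: statistical limits and efficient algorithm.
arXiv:2604.04365, 2026.

\bibitem[Jan04]{Jan04}
S.~Janson.
Large deviations for sums of partly dependent random variables.
\emph{Random Structures \& Algorithms}, 24(3):234--248, 2004.

\bibitem[KYG15]{KYG15}
E.~Kazemi, L.~Yartseva, and M.~Grossglauser.
When can two unlabeled networks be aligned under partial overlap?
In \emph{53rd Allerton Conference on Communication, Control, and Computing}, 2015.

\bibitem[NS09]{NS09}
A.~Narayanan and V.~Shmatikov.
De-anonymizing social networks.
In \emph{IEEE Symposium on Security and Privacy}, 2009.

\bibitem[PG11]{PG11}
P.~Pedarsani and M.~Grossglauser.
On the privacy of anonymized networks.
In \emph{ACM SIGKDD}, 2011.

\bibitem[SCW26]{SCW26}
C.~H.~M. Shiu, H.~V. Cheng, and L.~Wang.
Information-theoretic limits on exact subgraph alignment problem.
arXiv:2601.05173, 2026.

\bibitem[SGE18]{SGE18}
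F.~Shirani, S.~Garg, and E.~Erkip.
Typicality matching for pairs of correlated graphs.
In \emph{IEEE ISIT}, 2018. arXiv:1802.00918.

\bibitem[Sha57]{Sha57}
C.~E. Shannon.
Certain results in coding theory for noisy channels.
\emph{Information and Control}, 1(1):6--25, 1957.

\bibitem[SXB08]{SXB08}
R.~Singh, J.~Xu, and B.~Berger.
Global alignment of multiple protein interaction networks with application to functional orthology detection.
\emph{Proceedings of the National Academy of Sciences}, 105(35), 2008.

\bibitem[Vas26]{Vas26}
L.~Vassaux.
Graph alignment in sparse inhomogeneous models via self-overlap.
arXiv:2607.14948, 2026.

\bibitem[WXY22]{WXY22}
Y.~Wu, J.~Xu, and S.~H. Yu.
Settling the sharp reconstruction thresholds of random graph matching.
\emph{IEEE Transactions on Information Theory}, 68(8), 2022. arXiv:2102.00082.

\end{thebibliography}

\end{document}
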